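# One More Antenna: A Short Proof of the MISOME Secrecy Capacity Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian wiretap channel with a multi-antenna sender, a single-antenna receiver and a multi-antenna eavesdropper is revisited. Khisti and Wornell showed that its secrecy capacity is $\log\lambda$, where $\lambda$ is the larger of $1$ and a certain generalized eigenvalue, and that beamforming attains it. We give a short proof. The inequality defining $\lambda$ shows that the eavesdropper could imitate the receiver if it had one more antenna. After the eavesdropper subtracts a linear function of what it already observes, the output of that antenna has power at most $\lambda$, so it is worth at most $\log\lambda$ bits per channel use. The converse involves no optimization, no eigenvector calculation and no division into cases. It also extends to receivers with several antennas.

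## I. Introduction

A sender with an antenna array can favor one listener over another, and can use this advantage to keep a message confidential. The largest rate at which this is possible is the secrecy capacity of Wyner's wiretap channel [1]. Csiszár and Körner [2] expressed it for nondegraded channels through an auxiliary random variable, and Leung-Yan-Cheong and Hellman [3] evaluated it for the scalar Gaussian channel.

Khisti and Wornell [4] found a closed form for the multi-input, single-output, multi-eavesdropper (MISOME) channel. Achievability reduces at once to [3], so the difficulty lies in the converse. Theirs is in the style of Sato [5]. It derives a single-letter genie-aided bound, shows that Gaussian inputs maximize it, and arrives at a minimax problem over the input covariance and the noise correlation. That problem is solved in three cases. One needs an eigenvector calculation, one a different noise correlation, and one a reduction to a smaller channel.

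Later converses apply to receivers with several antennas. Those of [6] and [7] analyze the optimality conditions of the minimax problem. Liu and Shamai [8] adapt the channel enhancement method of [9], building a degraded channel from Karush–Kuhn–Tucker multipliers. Bustin, Liu, Poor and Shamai [10] construct an enhanced channel explicitly, and evaluate it through the derivative relation between mutual information and minimum mean-square error (MMSE). Their eigenvalue formula is extended in [11] and rederived by matrix decompositions in [12]. Multiuser generalizations use Fisher information [13] or the factorization of concave envelopes [14].

In this paper, we obtain the converse directly from the Rayleigh quotient inequality. We keep two ideas from earlier work. The first is to replace the receiver by one that is stronger than both terminals [4], [8], [10]. The second is to bound a conditional entropy by subtracting a linear estimate, which is used in [4], where its variational form is credited to Eldar and Wiesel.

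Our contribution is the way the stronger receiver and the estimate are found. Suitably rearranged, the Rayleigh inequality produces a single vector of length at most one. Its blocks specify both objects, and its length is all we need to know about it. This replaces the optimization and verification that occupy most of the earlier proofs. We have not seen this argument elsewhere.

Sections II and III set out the preliminaries and the model, and Section IV states the results. The upper bound is derived in Section V and the capacity in Section VI. Section VII treats several receive antennas and is not needed for the main theorem. Section VIII concludes.

## II. Notation

Vectors and matrices are set in bold, ${}^\dagger$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean norm. We write $\mathbf A\preceq\mathbf B$ when $\mathbf B-\mathbf A$ is positive semidefinite, $x^n$ for $(x(1),\dots,x(n))$, and $\{a\}^+$ for $\max(a,0)$. The circularly symmetric Gaussian law with covariance $\mathbf K$ is $\mathcal{CN}(0,\mathbf K)$. Logarithms are to base 2.

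We use the textbook properties of mutual information $I$ and differential entropy $h$ [15]. Among them is the maximum entropy bound: if $s^n\in\mathbb C^n$ has $E\|s^n\|^2\le n\lambda$, then $h(s^n)\le n\log(\pi e\lambda)$.

### A. Preliminaries: Two Facts from Linear Algebra

Let $\mathbf A$ be Hermitian and $\mathbf B$ positive definite. A number $\mu$ is a generalized eigenvalue of $(\mathbf A,\mathbf B)$, with eigenvector $\boldsymbol\psi\ne\mathbf 0$, if $\mathbf A\boldsymbol\psi=\mu\mathbf B\boldsymbol\psi$. The largest one, $\lambda_{\max}(\mathbf A,\mathbf B)$, has the following standard property [16].

**Fact 1 (Rayleigh Quotient).** *For every $\mathbf x$ we have $\mathbf x^\dagger\mathbf A\mathbf x\le\lambda_{\max}(\mathbf A,\mathbf B)\,\mathbf x^\dagger\mathbf B\mathbf x$, with equality at the eigenvectors belonging to $\lambda_{\max}$.*

We also need the finite-dimensional case of Douglas's lemma [17].

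**Fact 2 (Factorization).** *If $\|\mathbf L\mathbf x\|\le\|\mathbf M\mathbf x\|$ for every $\mathbf x$, then $\mathbf L=\mathbf C\mathbf M$ for some $\mathbf C$ of operator norm at most one.*

*Proof:* By hypothesis, $\mathbf M\mathbf x\mapsto\mathbf L\mathbf x$ is a well-defined linear map on the range of $\mathbf M$ that does not increase length. Extend it by zero on the orthogonal complement. ∎

## III. Channel and System Model

At time $t$ the sender transmits $\mathbf x(t)\in\mathbb C^{n_\mathrm t}$, and the receiver and the eavesdropper observe

$$
y_\mathrm r(t)=\mathbf h_\mathrm r^\dagger\mathbf x(t)+z_\mathrm r(t),\qquad
\mathbf y_\mathrm e(t)=\mathbf H_\mathrm e\mathbf x(t)+\mathbf z_\mathrm e(t).\tag{1}
$$

The gains $\mathbf h_\mathrm r\in\mathbb C^{n_\mathrm t}$ and $\mathbf H_\mathrm e\in\mathbb C^{n_\mathrm e\times n_\mathrm t}$ are constant and publicly known. No rank condition is imposed on them. The noises $z_\mathrm r(t)\sim\mathcal{CN}(0,1)$ and $\mathbf z_\mathrm e(t)\sim\mathcal{CN}(0,\mathbf I)$ are independent over time, of each other, and of the message and the input.

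A code of rate $R$ and length $n$ maps a message $w$, uniform on $2^{nR}$ values, to an input $\mathbf x^n$. The encoder may be randomized, and for a given $P>0$ it must satisfy

$$
\frac1n\sum_{t=1}^nE\|\mathbf x(t)\|^2\le P.\tag{2}
$$

The receiver forms an estimate $\hat w$ from $y_\mathrm r^n$.

**Definition 1 (Secrecy Capacity).** The secrecy capacity $C(P)$ is the supremum of the rates $R$ for which some sequence of codes has $\Pr(\hat w\neq w)\to0$ and $I(w;\mathbf y_\mathrm e^n)/n\to0$.

## IV. Main Results

Throughout, we write

$$
\lambda_{\max}=\lambda_{\max}\bigl(\mathbf I+P\mathbf h_\mathrm r\mathbf h_\mathrm r^\dagger,\ \mathbf I+P\mathbf H_\mathrm e^\dagger\mathbf H_\mathrm e\bigr),\qquad\lambda=\max(1,\lambda_{\max}).
$$

### A. Upper Bound on the Receiver's Advantage

The following bound, derived in Section V, holds at every block length.

**Theorem 1.** *Every code satisfying (2) obeys*

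$$
I(w;y_\mathrm r^n)\le I(w;\mathbf y_\mathrm e^n)+n\log\lambda.\tag{3}
$$

Two extremes suggest the proof. When $\lambda=1$, the eavesdropper can imitate the receiver by combining its antennas and adding noise (cf. [6]). When $\mathbf H_\mathrm e=\mathbf 0$, we have $\lambda=1+P\|\mathbf h_\mathrm r\|^2$, and (3) is the usual bound for a scalar channel with signal-to-noise ratio (SNR) $\lambda-1$. In general, the eavesdropper can imitate the receiver with the help of one scalar side channel whose SNR is at most $\lambda-1$.

### B. MISOME Secrecy Capacity

In Section VI we deduce the main theorem of [4].

**Theorem 2 (Khisti and Wornell).** *The channel (1) has secrecy capacity*

$$
C(P)=\Bigl\{\log\lambda_{\max}\bigl(\mathbf I+P\mathbf h_\mathrm r\mathbf h_\mathrm r^\dagger,\ \mathbf I+P\mathbf H_\mathrm e^\dagger\mathbf H_\mathrm e\bigr)\Bigr\}^+.
$$

*It is attained by sending a scalar Gaussian wiretap code along any generalized eigenvector belonging to $\lambda_{\max}$.*

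### C. Several Receive Antennas

In Section VII, the same argument gives the converse half of the formula of [10] and [11, Theorem 3], here for complex channels.

**Proposition 1.** *Let the receiver observe $\mathbf y_\mathrm r(t)=\mathbf H_\mathrm r\mathbf x(t)+\mathbf z_\mathrm r(t)$ with $\mathbf z_\mathrm r(t)\sim\mathcal{CN}(0,\mathbf I)$. Replace (2) by $\frac1n\sum_tE[\mathbf x(t)\mathbf x(t)^\dagger]\preceq\mathbf S$, with $\mathbf S$ positive definite. Then*

$$
I(w;\mathbf y_\mathrm r^n)\le I(w;\mathbf y_\mathrm e^n)+n\sum_{i=1}^{n_\mathrm t}\{\log\mu_i\}^+,
$$

*where the $\mu_i$ are the generalized eigenvalues of $(\mathbf S^{-1}+\mathbf H_\mathrm r^\dagger\mathbf H_\mathrm r,\ \mathbf S^{-1}+\mathbf H_\mathrm e^\dagger\mathbf H_\mathrm e)$.*

## V. Upper Bound Derivation

We prove Theorem 1 in two steps.

### A. One More Antenna Suffices

By Fact 1, every $\mathbf x$ satisfies $\|\mathbf x\|^2+P|\mathbf h_\mathrm r^\dagger\mathbf x|^2\le\lambda\bigl(\|\mathbf x\|^2+P\|\mathbf H_\mathrm e\mathbf x\|^2\bigr)$. We rearrange this as

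$$
|\mathbf h_\mathrm r^\dagger\mathbf x|^2\le\|\mathbf H_\mathrm e\mathbf x\|^2+(\lambda-1)\|\mathbf F\mathbf x\|^2,\qquad
\mathbf F=\begin{bmatrix}\mathbf H_\mathrm e\\ \mathbf I/\sqrt P\end{bmatrix}.\tag{4}
$$

Apply Fact 2 with $\mathbf L=\mathbf h_\mathrm r^\dagger$, and with $\mathbf M$ equal to $\mathbf H_\mathrm e$ stacked on $\sqrt{\lambda-1}\,\mathbf F$. Then $\mathbf C$ is a row vector of length at most one. Call its first block $\mathbf a^\dagger$ and put $\sigma=\sqrt{1-\|\mathbf a\|^2}$. Its second block has length at most $\sigma$, so it can be written as $\sigma\mathbf b^\dagger$ with $\|\mathbf b\|\le1$. Thus

$$
\mathbf h_\mathrm r^\dagger=\mathbf a^\dagger\mathbf H_\mathrm e+\sigma\sqrt{\lambda-1}\,\mathbf b^\dagger\mathbf F.\tag{5}
$$

Introduce a virtual antenna with output

$$
y_\mathrm v(t)=\sqrt{\lambda-1}\,\mathbf b^\dagger\mathbf F\mathbf x(t)+z_\mathrm v(t),
$$

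where the $z_\mathrm v(t)$ are i.i.d. $\mathcal{CN}(0,1)$ and independent of everything else. By (5),

$$
\mathbf a^\dagger\mathbf y_\mathrm e(t)+\sigma y_\mathrm v(t)=\mathbf h_\mathrm r^\dagger\mathbf x(t)+\bigl[\mathbf a^\dagger\mathbf z_\mathrm e(t)+\sigma z_\mathrm v(t)\bigr].
$$

The bracketed noise is independent of $(w,\mathbf x^n)$, and it is i.i.d. $\mathcal{CN}(0,1)$ because $\|\mathbf a\|^2+\sigma^2=1$. So this sequence has the same joint law with $w$ as $y_\mathrm r^n$ does. Data processing and the chain rule give

$$
I(w;y_\mathrm r^n)\le I(w;\mathbf y_\mathrm e^n)+I(w;y_\mathrm v^n\mid\mathbf y_\mathrm e^n).\tag{6}
$$

### B. The Extra Antenna Is Worth at Most $\log\lambda$

Split $\mathbf b$ into $\mathbf b_1$ and $\mathbf b_2$ according to the blocks of $\mathbf F$, and let

$$
\begin{aligned}
s(t)&=y_\mathrm v(t)-\sqrt{\lambda-1}\,\mathbf b_1^\dagger\mathbf y_\mathrm e(t)\\
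&=\sqrt{\lambda-1}\,\Bigl(\mathbf b_2^\dagger\mathbf x(t)/\sqrt P-\mathbf b_1^\dagger\mathbf z_\mathrm e(t)\Bigr)+z_\mathrm v(t).
\end{aligned}
$$

The three terms are independent and the noises have mean zero. Hence the Cauchy–Schwarz inequality and (2) give

$$
\frac1nE\|s^n\|^2\le(\lambda-1)\bigl(\|\mathbf b_2\|^2+\|\mathbf b_1\|^2\bigr)+1\le\lambda.\tag{7}
$$

Therefore

$$
\begin{aligned}
I(w;y_\mathrm v^n\mid\mathbf y_\mathrm e^n)
&=h(s^n\mid\mathbf y_\mathrm e^n)-h(s^n\mid\mathbf y_\mathrm e^n,w)\\
&\le h(s^n)-h(s^n\mid\mathbf y_\mathrm e^n,w,\mathbf x^n)\\
&=h(s^n)-h(z_\mathrm v^n)\\
&\le n\log(\pi e\lambda)-n\log(\pi e)=n\log\lambda,
\end{aligned}\tag{8}
$$

where the first line holds because $y_\mathrm v^n-s^n$ is a function of $\mathbf y_\mathrm e^n$, the second because conditioning cannot increase entropy, the third because $(\mathbf x^n,\mathbf y_\mathrm e^n)$ determines all of $s^n$ except the independent noise $z_\mathrm v^n$, and the last by (7) and the maximum entropy bound. All these entropies are finite, since they lie between $n\log(\pi e)$ and $n\log(\pi e\lambda)$.

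Substituting (8) into (6) proves Theorem 1. ∎

## VI. MISOME Secrecy Capacity Derivation

We now prove Theorem 2, which asserts that $C(P)=\log\lambda$.

### A. Converse

For a code with error probability $\varepsilon_n$, Fano's inequality and Theorem 1 give

$$
(1-\varepsilon_n)nR-1\le I(w;y_\mathrm r^n)\le I(w;\mathbf y_\mathrm e^n)+n\log\lambda.
$$

Dividing by $n$ and passing to the limit along codes as in Definition 1 yields $R\le\log\lambda$.

### B. Achievability

The scheme is that of [4]. The scalar codes named in the theorem are supplied by the following classical result.

**Fact 3 (Scalar Wiretap Codes [3]).** *Let a complex input $u$ have average power at most $P$. Let the receiver observe $\alpha u$ and the eavesdropper $\beta u$, each in i.i.d. $\mathcal{CN}(0,1)$ noise, with $\alpha>\beta\ge0$. Then every rate below $\log\frac{1+P\alpha^2}{1+P\beta^2}$ is achievable in the sense of Definition 1.*

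The statement in [3] is for real, physically degraded channels. It gives Fact 3 because one complex channel use is two real ones, and because error probability and leakage each depend on only one marginal of the channel. For $\beta=0$, Fact 3 is the ordinary Gaussian coding theorem.

If $\lambda=1$, the claimed rate is zero and there is nothing to achieve. Otherwise, let $\boldsymbol\psi$ be a unit eigenvector belonging to $\lambda_{\max}$, and send $\mathbf x(t)=\boldsymbol\psi u(t)$.

After a phase rotation, the receiver sees $u$ with gain $\alpha=|\mathbf h_\mathrm r^\dagger\boldsymbol\psi|$. After a unitary change of coordinates, the eavesdropper sees $u$ with gain $\beta=\|\mathbf H_\mathrm e\boldsymbol\psi\|$ in one coordinate, and only independent noise in the others. The equality case of Fact 1 gives

$$
\frac{1+P\alpha^2}{1+P\beta^2}=\lambda_{\max}=\lambda>1.
$$

So $\alpha>\beta$, and Fact 3 achieves every rate below $\log\lambda$. This proves Theorem 2. ∎

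## VII. Multi-Antenna Receiver Analysis

To prove Proposition 1, we repeat Section V with one virtual antenna for each eigenvalue. Now let $\mathbf F$ be $\mathbf H_\mathrm e$ stacked on $\mathbf S^{-1/2}$, so that $\mathbf F^\dagger\mathbf F=\mathbf S^{-1}+\mathbf H_\mathrm e^\dagger\mathbf H_\mathrm e$.

By simultaneous diagonalization [16], there is a basis of generalized eigenvectors $\boldsymbol\psi_i$ for which the vectors $\mathbf q_i=\mathbf F\boldsymbol\psi_i$ are orthonormal. The coordinates of $\mathbf x$ in this basis are $\mathbf q_i^\dagger\mathbf F\mathbf x$, so

$$
\|\mathbf H_\mathrm r\mathbf x\|^2-\|\mathbf H_\mathrm e\mathbf x\|^2=\sum_i(\mu_i-1)\,|\mathbf q_i^\dagger\mathbf F\mathbf x|^2\le\|\mathbf G\mathbf x\|^2,
$$

where $\mathbf G$ has rows $g_i\mathbf q_i^\dagger\mathbf F$ with $g_i=\sqrt{\{\mu_i-1\}^+}$. By Fact 2, $\mathbf H_\mathrm r=\mathbf C_1\mathbf H_\mathrm e+\mathbf C_2\mathbf G$, where $\mathbf C=[\mathbf C_1\ \ \mathbf C_2]$ satisfies $\mathbf C\mathbf C^\dagger\preceq\mathbf I$.

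Let $\mathbf y_\mathrm v=\mathbf G\mathbf x+\mathbf z_\mathrm v$, with fresh $\mathcal{CN}(0,\mathbf I)$ noise at each time. Adding independent $\mathcal{CN}(0,\mathbf I-\mathbf C\mathbf C^\dagger)$ noise to $\mathbf C_1\mathbf y_\mathrm e+\mathbf C_2\mathbf y_\mathrm v$ reproduces the receiver's channel. Hence (6) holds with $\mathbf y_\mathrm r$ and $\mathbf y_\mathrm v$.

Split $\mathbf q_i$ into $\mathbf q_{i1}$ and $\mathbf q_{i2}$ according to the blocks of $\mathbf F$, and let

$$
s_i=y_{\mathrm v,i}-g_i\mathbf q_{i1}^\dagger\mathbf y_\mathrm e
=g_i\bigl(\mathbf q_{i2}^\dagger\mathbf S^{-1/2}\mathbf x-\mathbf q_{i1}^\dagger\mathbf z_\mathrm e\bigr)+z_{\mathrm v,i}.
$$

The covariance constraint bounds the average power of $\mathbf q_{i2}^\dagger\mathbf S^{-1/2}\mathbf x$ by $\|\mathbf q_{i2}\|^2$. So $s_i$ has average power at most $g_i^2+1=\max(1,\mu_i)$. The steps of (8), together with subadditivity of entropy, give

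$$
I(w;\mathbf y_\mathrm v^n\mid\mathbf y_\mathrm e^n)\le\sum_i\bigl[h(s_i^n)-h(z_{\mathrm v,i}^n)\bigr]\le n\sum_i\{\log\mu_i\}^+,
$$

which proves Proposition 1. ∎

## VIII. Concluding Remarks

The two halves of Theorem 2 correspond to the two halves of Fact 1. The equality at an eigenvector gives the beamformer, and the inequality at every vector gives the converse.

The simplification comes from writing $\mathbf H_\mathrm e$ twice in (4). The first copy is used to imitate the receiver, and its coefficient $\mathbf a$ plays the role of the noise correlation in [4]. The second copy, inside $\mathbf F$, is used to predict the virtual antenna, and its coefficient $\mathbf b_1$ supplies the linear estimate. In [4], the correlation is exhibited case by case and checked for admissibility, and the estimate is then optimized and its error evaluated. Here the admissibility and the error bound both follow from the single norm bound of Fact 2.
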